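\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\qed}{$\blacksquare$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
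\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\begin{document}
\title{Multiple Structures with Linear Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe non-reduced projective schemes whose ideal is generated by quadrics and has a linear resolution. The arithmetically Cohen-Macaulay ones, of any dimension, multiplicity and support, are exactly the schemes obtained from a reduced one by repeating Ferrand's construction, each time with one of finitely many Ulrich sheaves. For curves a similar description holds without the Cohen-Macaulay hypothesis; for surfaces it fails. With no hypothesis besides linear syzygies, the products of the nilpotent coordinates can be put in triangular form. A connected reduced scheme with linear syzygies is a retract of all its thickenings with linear syzygies if and only if it is a linear space, a smooth quadric, the Veronese surface or a balanced scroll. In particular, for $m\ge 2$, a rational normal curve of degree $d$ carries an $m$-fold structure with linear syzygies spanning $\PP^r$ if and only if $r\ge md$. This extends and corrects Manolache's theorem on double rational normal curves.
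\end{abstract}

\section{Introduction}
\label{sec:0}
The varieties with quadratic equations and linear syzygies are the varieties of minimal degree (cf.\ \cite{EG}), listed by Del Pezzo and Bertini (cf.\ \cite{EH}). Xamb\'o \cite{X} treated the reduced schemes which are connected in codimension one. Eisenbud, Green, Hulek and Popescu \cite{EGHP} classified all the reduced schemes with linear syzygies, and pointed out that no classification is known in the presence of nilpotents. The non-reduced results known to us concern small degree or multiplicity. Martin-Deschamps and Piene \cite{MP} described the arithmetically Cohen-Macaulay (ACM) quartics of genus $0$ in $\PP^4$. Manolache \cite{M} studied double structures on a rational normal curve of degree $d$ and obtained linear syzygies from a Ferrand doubling in $\PP^{2d}$ by $\OO_{\PP^1}(-1)$ (cf.\ \cite{NOS} for other doublings of these curves).

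In this paper we drop the restrictions on the multiplicity, the dimension and the support. Theorem \ref{main} says that Ferrand's construction, iterated, gives all the ACM schemes with linear syzygies, and also all the curves with linear syzygies. Example \ref{counter} shows that it does not give all the surfaces. For double structures the nilradical is automatically a sheaf on the support. In higher multiplicity it is not, and the usual filtrations by powers or annihilators (cf.\ \cite{BF}) need not have pieces of the right regularity. We find a suitable filtration by showing that every simple Ulrich sheaf on the multiple structure lives on the reduced scheme. The proof counts the simple modules over the endomorphism algebra of a tilting bundle. The same count gives triangular equations for an arbitrary scheme with linear syzygies (Theorem \ref{triang}) and decides for which supports there is always a retraction (Theorem \ref{retr}).

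In the last section we return to rational normal curves. Theorem 1 of \cite{M} states that double structures with linear syzygies exist only in $\PP^{2d}$. This is correct for ACM curves, but there is also one such double curve in each larger space (Theorem \ref{rnc}).

\section{Preliminaries}
\label{sec:1}
The ground field $k$ is algebraically closed, of any characteristic. Sheaves are coherent, and $\FF^\oplus$ denotes a finite direct sum of copies of $\FF$. A sheaf $\FF$ is \emph{$m$-regular} if $H^i(\FF(m-i))=0$ for all $i>0$. By Mumford's lemma, $\FF$ is then $(m+1)$-regular, $\FF(m)$ is globally generated, and $\bigoplus_{t\ge m}H^0(\FF(t))$ is generated in degree $m$ over the polynomial ring. Regularity is unchanged by direct image under a finite morphism compatible with $\OO(1)$.

We say that $Y\subset\PP^r$ has \emph{linear syzygies} if $\II_Y$ is $2$-regular. This means that, in the linear span of $Y$, the saturated ideal of $Y$ is generated by quadrics and has a linear minimal resolution (cf.\ \cite{EG}). Equivalently, $\OO_Y$ is $1$-regular and $H^0(\OO_{\PP^r}(1))\to H^0(\OO_Y(1))$ is onto. Conversely, let $\OO_Y(1)$ be ample and globally generated on a projective scheme $Y$, with $\OO_Y$ $1$-regular. By Mumford's lemma the complete linear system then embeds $Y$, with linear syzygies.

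Throughout, $n=\dim Y\ge1$, $X=Y_{red}$, $\NN\subset\OO_Y$ is the nilradical and $N_t=H^0(\NN(t))$. We choose linear forms $x_0,\ldots,x_n$ without common zeros on $Y$. They give a polynomial ring $P=k[x_0,\ldots,x_n]$ and a finite surjection $\pi:Y\to\PP^n$.

A sheaf $\UU$ on $Y$ is \emph{Ulrich} if $H^*(\UU(-j))=0$ for $1\le j\le n$, or equivalently if $\pi_*\UU$ is a trivial bundle (cf.\ \cite{ESW}). Then $\UU(-1)$ is $1$-regular. Kernels, cokernels and extensions of Ulrich sheaves are Ulrich, so they form an abelian category in which every object has finite length. The word \emph{simple} refers to this category. A simple Ulrich sheaf on $X$ is also simple on $Y$.

The second assertion of the next lemma is Corollary 0.8 of \cite{EGHP}, where it is deduced from the classification of small algebraic sets.

\begin{lemma}\label{nil}
If $\OO_Y$ is $1$-regular, so is $\NN$. If $Y$ has linear syzygies, so has $X$.
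\end{lemma}
Proof. We use induction on the dimension, the case of finite schemes being clear. Since idempotents lift, $H^0(\OO_Y)\to H^0(\OO_X)$ is onto. As $H^1(\OO_Y)=0$, we get $H^1(\NN)=0$. A general hyperplane $H$ avoids the associated points of $Y$, and $X\cap H$ is reduced by Bertini's theorem. So $\OO_{Y\cap H}$ is $1$-regular with nilradical $\NN|_H$, which is $1$-regular by induction. Hence $H^i(\NN(t))\to H^i(\NN(t+1))$ is injective for $i\ge2$ and $t\ge1-i$, and these groups are zero by Serre's vanishing theorem. The second assertion follows from $0\to\II_Y\to\II_X\to\NN\to0$. \qed

\begin{lemma}\label{acm}
Let $Y$ have linear syzygies. Then $Y$ is ACM if and only if $X$ is ACM and $\NN(1)$ is Ulrich. In this case $\pi_*\OO_X\cong\OO\oplus\OO(-1)^\oplus$.
\end{lemma}
Proof. The homogeneous coordinate rings $R$, $R'$ of $Y$, $X$ fit into
\[
0\to N\to R\to R'\to0,\qquad N=\bigoplus_{t\ge1}N_t .
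\]
By regularity, the $P$-module $R$ is generated by $1$ and $R_1$, and $N$ is generated by $N_1$. If $R$ is Cohen-Macaulay, it is free over $P$, on $1$ and any lifting of a basis of $R_1/P_1$. As $N_1\cap P_1=0$, this lifting may be chosen to contain a basis of $N_1$. Then $N\cong P(-1)^\oplus$ and $R'\cong P\oplus P(-1)^\oplus$. Conversely, if $\NN(1)$ is Ulrich and $X$ is ACM, then $N$ and $R'$ are free over $P$, hence so is $R$. \qed

Call a vector bundle $\GG$ \emph{admissible} if $\GG\otimes\MM$ is $1$-regular for every $1$-regular sheaf $\MM$ on the same scheme. Trivial bundles are admissible, and so are sums and tensor products of admissible bundles. The following lemma is standard (cf.\ \cite{A}).

\begin{lemma}\label{adm}
Consider a scheme whose structure sheaf is $1$-regular.
\newline (i) If $\cdots\to\GG_2(-2)\to\GG_1(-1)\to\GG_0\to\GG\to0$ is an exact sequence of vector bundles and all $\GG_b$ are admissible, then $\GG$ is admissible.
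\newline (ii) If $\KK$ is a $1$-regular vector bundle, then so is the kernel $\KK'$ of the evaluation $H^0(\KK(1))\otimes\OO\to\KK(1)$, and $\KK(1)$ is admissible.
\end{lemma}
Proof. (i) The sequence stays exact after tensoring with $\MM$, and we have $H^{i+b}(\GG_b\otimes\MM(1-i-b))=0$ for $i>0$, $b\ge0$.

(ii) The evaluation is onto on global sections, so $H^1(\KK')=0$. For $i\ge2$ the group $H^i(\KK'(1-i))$ lies between $H^{i-1}(\KK(2-i))=0$ and $H^i(\OO(1-i))^\oplus=0$. Iterating, we obtain a resolution $\cdots\to\OO(-1)^\oplus\to\OO^\oplus\to\KK(1)\to0$, and (i) applies. \qed

\section{Ferrand Extensions}
\label{sec:2}
We need Ferrand's method (cf.\ \cite{F}, \cite{BF}, \cite{M}) for an arbitrary scheme and sheaf. Let $Z\subset\PP^s$ be nondegenerate with linear syzygies, let $\LL$ be a $1$-regular sheaf on $Z$ and put $e=h^0(\LL(1))$. View $\PP^s$ as the subspace $y_1=\cdots=y_e=0$ of $\PP^{s+e}$, and let $\II_Z$ be the ideal sheaf of $Z$ in $\PP^{s+e}$. Take a homomorphism
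\[
p:\II_Z\longrightarrow\LL
\]
which sends $y_1,\ldots,y_e$ to a basis of $H^0(\LL(1))$. It is surjective, because $\LL(1)$ is globally generated. We call the scheme $Y\subset\PP^{s+e}$ with $\II_Y=\ker p$ a \emph{Ferrand extension of $Z$ by $\LL$}.

If $\mathcal C$ is the conormal sheaf of $Z$ in $\PP^s$, then $\II_Z/\II_Z^2\cong\mathcal C\oplus\OO_Z(-1)^e$. So $p$ amounts to a basis of $H^0(\LL(1))$ and an element of $\Hom(\mathcal C,\LL)$, \emph{subject to no condition}. In particular, Ferrand extensions by $\LL$ always exist.

\begin{lemma}\label{fer}
(i) A Ferrand extension $Y$ of $Z$ by $\LL$ is nondegenerate and has linear syzygies. The ideal of $Z$ in $Y$ is isomorphic to $\LL$ and has square zero.
\newline (ii) Let $Y$ be nondegenerate with linear syzygies, and let $\LL\subset\OO_Y$ be a $1$-regular ideal with $\LL^2=0$, defining a subscheme $Z$. Then $Z$ has linear syzygies, and $Y$ is a Ferrand extension by $\LL$ of $Z$, considered in its span.
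\end{lemma}
Proof. In both cases we use the exact sequence $0\to\II_Y\to\II_Z\to\LL\to0$.

In (i), the map $H^0(\II_Z(1))\to H^0(\LL(1))$ is bijective, so $H^0(\II_Y(1))$ and $H^1(\II_Y(1))$ vanish. For $i\ge2$, the group $H^i(\II_Y(2-i))$ lies between $H^{i-1}(\LL(2-i))=0$ and $H^i(\II_Z(2-i))=0$. Finally $\II_Z^2\subset\ker p$.

In (ii), $\II_Z$ is an extension of $2$-regular sheaves. The map $H^0(\II_Z(1))\to H^0(\LL(1))$ is bijective because $H^0(\II_Y(1))=H^1(\II_Y(1))=0$. \qed

\section{Ulrich Sheaves on a Multiple Structure}
\label{sec:3}
In this section $Y$ has linear syzygies. We write $D^b(Y)$ for the bounded derived category of coherent sheaves, and $G_0(Y)$, $K_0(Y)$ for the Grothendieck groups of coherent sheaves and of vector bundles. Put
\[
\Psi_0=\OO_Y,\qquad \Psi_{a+1}=\ker\big(H^0(\Psi_a(1))\otimes\OO_Y\to\Psi_a(1)\big),\qquad \Psi=\bigoplus_{a=0}^n\Psi_a .
\]
These bundles are modelled on those used by Kapranov \cite{K} for quadrics. Tilting bundles on possibly non-reduced schemes were constructed by Van den Bergh \cite{V} in dimension one and, under other vanishing hypotheses, by Toda and Uehara \cite{TU}.

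By Lemma \ref{adm}, each $\Psi_a$ is a $1$-regular vector bundle. Splicing the defining sequences gives an exact sequence
\begin{equation}
0\to\Psi_a\to\OO^\oplus\to\OO(1)^\oplus\to\cdots\to\OO(a-1)^\oplus\to\OO(a)\to0. \tag{$\ast$}\label{res}
\end{equation}
It has two consequences.

\smallskip
\noindent (A) \emph{If $\MM$ is $1$-regular and $j\ge0$, then $\Ext^i(\Psi,\MM(-j)[j])=0$ for $i>0$.} Indeed, $H^{i+j+b}(\MM(-j-b))=0$ for all $b\ge0$.

\smallskip
\noindent (B) \emph{If a complex $\FF$ has $R\Gamma(\FF(-b))=0$ for $0\le b<a$, then $\RHom(\Psi_a,\FF)\cong R\Gamma(\FF(-a))[a]$.}

\begin{lemma}\label{tilt}
Let $\Lambda=\End(\Psi)$. The functor $\RHom(\Psi,-)$ is an equivalence from $D^b(Y)$ to the bounded derived category of finite dimensional right $\Lambda$-modules. The restriction $\Pic Y\to\Pic X$ is bijective.
\end{lemma}
Proof. By \cite[Lemma 3.3]{TU}, a vector bundle $\Psi$ on a projective scheme gives such an equivalence provided that $\Ext^i(\Psi,\Psi)=0$ for $i>0$, and that $\RHom(\Psi,\FF)=0$ implies $\FF=0$ for bounded above complexes $\FF$. The first condition follows from (A). If $\RHom(\Psi,\FF)=0$, then (B) gives $R\Gamma(\FF(-a))=0$ for $0\le a\le n$. Hence $\pi_*\FF=0$ by Beilinson's theorem \cite{B}, and $\FF=0$.

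The equivalence respects perfect complexes: on both sides they are the objects $\EE$ with $\bigoplus_i\Ext^i(\EE,\FF)$ finite dimensional for all $\FF$. The indecomposable projective $\Lambda$-modules and the simple ones are dual bases for the Euler form. So this form is a perfect pairing between $K_0(Y)$ and $G_0(Y)$. By Lemma \ref{nil} the same holds on $X$. The map $G_0(X)\to G_0(Y)$ is bijective by d\'evissage, hence so is its transpose, the restriction $K_0(Y)\to K_0(X)$. The determinant is a left inverse of $\Pic\to K_0$ and commutes with restriction. This gives the last assertion. \qed

\begin{lemma}\label{key}
Suppose that $X$ is ACM.
\newline (i) The simple Ulrich sheaves on $Y$ are exactly the simple Ulrich sheaves on $X$. Their number is $\rk G_0(X)-n\ge1$.
\newline (ii) Let $\GG$ be a vector bundle on $Y$ such that $\GG|_X$ is admissible on $X$. Then $H^i(\GG\otimes\MM)=0$ for all $i>0$ and all $1$-regular sheaves $\MM$ on $Y$.
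\end{lemma}
Proof. Let $\sA\subset D^b(Y)$ be the abelian category corresponding to the $\Lambda$-modules. Its objects have finite length, and it has exactly $\rk G_0(Y)=\rk G_0(X)$ simple objects. Let $\sD^{\le0}$ consist of the $\FF$ with $\Ext^i(\Psi,\FF)=0$ for $i>0$. There are no nonzero maps from $\sD^{\le0}[1]$ to $\sA$. By (A), every $1$-regular sheaf $\MM$ lies in $\sA$, and $\MM(-j)[j]\in\sD^{\le0}$ for $j\ge0$.

For $0\le j\le n$ put
\[
\sD_j=\{\FF\mid R\Gamma(\FF(-a))=0\hbox{ for }0\le a<n-j\},\qquad \sA_j=\sA\cap\sD_j .
\]
By (B), $\sD_j$ is also defined by $\RHom(\Psi_a,\FF)=0$ for $a<n-j$. The $\Psi_a$ with $a\le n$ are projective in $\sA$. So $\sA_j$ is closed under subobjects and quotients, and the $\sA$-cohomology objects of a complex in $\sD_j$ belong to $\sA_j$.

\medskip
\noindent{\em Step 1. An object of $\sA_j$ has no cohomology sheaves in degrees $<-j$. The objects of $\sA_0$ are the sheaves $\UU(-1)$ with $\UU$ Ulrich.}

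\noindent This step does not use the hypothesis on $X$. Put $\Omega_a=\pi^*(\Omega^a_{\PP^n}(a))$. For $\FF\in\sA_j$, the Beilinson spectral sequence of $\pi_*\FF(1)$ has the terms
\[
\Ext^q(\Omega_a,\FF)\otimes\OO_{\PP^n}(a-n),\qquad 0\le a\le n,
\]
which contribute to the cohomology sheaf of degree $q+a-n$. One half of the Koszul complex is a resolution of $\Omega_a$ of the shape (\ref{res}), so (B) holds for $\Omega_a$ too. Hence the terms with $a<n-j$ vanish. Also $\RHom(\Omega_{n-j},\FF)\cong\RHom(\Psi_{n-j},\FF)$ is concentrated in degree $q=0$. The other half of the Koszul complex is
\[
\cdots\to\OO(-2)^\oplus\to\OO(-1)^\oplus\to\Omega_a\to0 .
\]
Since $\OO(-b)[b]\in\sD^{\le0}$, it shows that $\Omega_a[1]\in\sD^{\le0}$. So the terms with $a>n-j$ have $q\ge-1$. In all cases $q+a-n\ge-j$.

For $j=0$ only the term $a=n$, $q=0$ remains, so $\pi_*\FF(1)$ is a trivial bundle. Conversely, if $\UU$ is Ulrich, then $\UU(-1)$ is $1$-regular and lies in $\sD_0$. Note that short exact sequences in $\sA_0$ are just short exact sequences of sheaves.

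\medskip
\noindent{\em Step 2. Let $u$ be the number of simple Ulrich sheaves on $X$. Then $n+1\le\rk G_0(X)\le n+u$.}

\noindent The lower bound holds because the Hilbert polynomials of the sheaves $\OO_X(a)$ span a space of dimension $n+1$. By Lemma \ref{acm}, applied to $X$, we have $R\Gamma(\OO_X)=k$ and $R\Gamma(\OO_X(-a))=0$ for $0<a<n$. Given $\FF\in D^b(X)$, replace it by the cone of $\RHom(\OO_X(a),\FF)\otimes\OO_X(a)\to\FF$, successively for $a=n-1,\ldots,0$. The result lies in the category $\sD_0$ of $X$. By Step 1 for $X$, the group $G_0(X)$ is therefore generated by the $n$ sheaves $\OO_X(a)$ and the $u$ sheaves $\UU(-1)$ with $\UU$ simple Ulrich.

\medskip
\noindent{\em Step 3. The simple objects of $\sA$.}

\noindent By Step 2 there is a nonzero Ulrich sheaf $\UU$ on $X$. For $1\le j\le n$ put $\EE_j=\UU(-1-j)[j]$. It lies in $\sD^{\le0}\cap\sD_j$, and (B) gives
\[
\Hom(\Psi_{n-j},\EE_j)\cong H^n(\UU(-1-n))\ne0 .
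\]
So the $\sA$-cohomology of $\EE_j$ in degree $0$ is nonzero. Choose a simple quotient $\Sigma_j\in\sA_j$ of it. We get a nonzero map $\EE_j\to\Sigma_j$. Since $\EE_j$ is a sheaf placed in degree $-j$, Step 1 shows that $\Sigma_j\notin\sA_{j-1}$.

Thus $\Sigma_1,\ldots,\Sigma_n$ are distinct and lie outside $\sA_0$, while $\sA_0$ contains the $u$ simple objects coming from $X$. But $\sA$ has only $\rk G_0(X)\le n+u$ simple objects. So we have found all of them, and equality holds. This proves (i).

\medskip
\noindent{\em Step 4. Proof of (ii).}

\noindent By Step 3, every simple $\Sigma\in\sA$ fits into a triangle
\[
\KK\to\UU(-1-j)[j]\to\Sigma\to\KK[1],
\]
with $\UU$ Ulrich on $X$, $j\ge0$ and $\KK\in\sD^{\le0}$. Suppose that $H^c(\GG\otimes\Sigma)\ne0$ for some simple $\Sigma$ and some $c>0$, and take $c$ maximal. This is possible, as there are finitely many simple objects and they are bounded complexes. The complex $\KK$ is a successive extension of shifts $\Sigma'[b]$ of simple objects with $b\ge0$, so $H^{c+1}(\GG\otimes\KK)=0$. Hence $H^c(\GG\otimes\Sigma)$ is a quotient of $H^{c+j}(\GG|_X\otimes\UU(-1-j))$. This group is zero because $\GG|_X\otimes\UU(-1)$ is $1$-regular, a contradiction. So $\GG\otimes\Sigma$ has no cohomology in positive degrees for $\Sigma$ simple. The same then holds for all objects of $\sA$, in particular for $\MM$. \qed

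\begin{remark}\rm
On the double plane, (i) can be seen by hand. An Ulrich sheaf is given by a matrix $A=\sum x_iA_i$ with $A^2=0$, that is, by a module over an exterior algebra, and the only simple module is $k$. (The introduction of \cite{BHMP} announces non-layered Ulrich sheaves on the double plane. This is incompatible with the computation just made, and we do not use that paper.) On the triple plane in $\PP^3$, which has no linear syzygies, (i) is false: the matrix
\[
A=\begin{pmatrix}0&x_0&0\\ x_1&0&x_0\\ 0&-x_1&0\end{pmatrix}
\]
has $A^3=0$, and its coefficient matrices have no common invariant subspace other than $0$ and $k^3$.
\end{remark}

\section{Multiple Structures of Any Dimension}
\label{sec:4}
The reduced schemes with linear syzygies are known by \cite{X} and \cite{EGHP}. The next theorem builds the non-reduced ones from them.

\begin{theorem}\label{main}
Let $Y\subset\PP^r$ be a nondegenerate subscheme of dimension $n\ge1$, and let $X=Y_{red}$.

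(i) $Y$ is ACM with linear syzygies if and only if $X$ is so and there is a chain
\[
X=Y_0\subset Y_1\subset\cdots\subset Y_\ell=Y
\]
in which $Y_i$ is a Ferrand extension of $Y_{i-1}$ by $\UU_i(-1)$, with $\UU_i$ a simple Ulrich sheaf on $X$. There are exactly $\rk G_0(X)-n$ such sheaves. The $\UU_i$ are determined by $Y$ up to order, and every finite sequence of them occurs.

(ii) If $n=1$, then $Y$ has linear syzygies if and only if $X$ has, and there is such a chain in which $Y_i$ is a Ferrand extension of $Y_{i-1}$ by a sheaf $\LL_i$ on $X$ with $H^1(\LL_i)=0$.
\end{theorem}
Proof. In both cases a chain gives linear syzygies by Lemma \ref{fer}(i).

(i) If a chain exists, $\NN(1)$ is a successive extension of the $\UU_i$. So it is Ulrich, and $Y$ is ACM by Lemma \ref{acm}. The $\UU_i$ are the Jordan-H\"older factors of $\NN(1)$, which gives their uniqueness.

Conversely, let $Y$ be ACM with linear syzygies. By Lemmas \ref{nil} and \ref{acm}, so is $X$, and $\NN(1)$ is Ulrich on $Y$. Take ideals $\NN=\JJ_0\supset\JJ_1\supset\cdots\supset\JJ_\ell=0$ such that the $\JJ_i(1)$ form a composition series of this Ulrich sheaf. Let $Y_i$ be the subscheme defined by $\JJ_i$. It has linear syzygies, since $\JJ_i$ is $1$-regular. By Lemma \ref{key}(i), the factor $\JJ_{i-1}/\JJ_i$ is killed by $\NN$. So it is a $1$-regular ideal of square zero in $\OO_{Y_i}$, and Lemma \ref{fer}(ii) applies. The number of simple sheaves is given by Lemma \ref{key}(i), and every sequence occurs because Ferrand extensions always exist.

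(ii) Let $Y$ have linear syzygies and $\NN\ne0$. By Lemma \ref{fer}(ii) and noetherian induction, it suffices to find a nonzero ideal $\LL\subset\NN$ with $\NN\LL=0$ and $H^1(\LL)=0$. If $\NN$ contains the residue field of a closed point, take this for $\LL$.

Otherwise $\NN$ is pure of dimension one. On such sheaves the functor $\FF^D=\mathscr{E}xt^{r-1}(\FF,\omega_{\PP^r})$ is an exact duality, with $H^0(\FF^D)\cong H^1(\FF)^*$. Put $\FF=\NN^D$ and $\FF_i=\FF/\NN^i\FF$. By Lemma \ref{nil}, $H^0(\FF)=0$.

We claim that $\FF_1$ is not globally generated. Suppose that $\FF_1$ and $\FF_i$ are globally generated. Then $\NN\FF_{i+1}$ is a quotient of $\NN\otimes\FF_i$, hence of $\NN^\oplus$, so $H^1(\NN\FF_{i+1})=0$. The sections of $\FF_1$ therefore lift to $\FF_{i+1}$, and they generate it by Nakayama's lemma. For large $i$ this contradicts $H^0(\FF)=0$, which proves the claim.

Let $\mathcal Q\ne0$ be the quotient of $\FF_1$ by the subsheaf generated by its sections. This subsheaf has $H^1=0$, being a quotient of $\OO_Y^\oplus$. So $H^0(\mathcal Q)=0$, and $\mathcal Q$ is pure of dimension one. Now $\LL=\mathcal Q^D\subset\NN$ has the required properties. \qed

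It is natural to ask whether every scheme with linear syzygies comes from its reduction by Ferrand extensions. The answer is negative already for surfaces, even if arbitrary $1$-regular sheaves on the intermediate schemes are allowed.

\begin{example}\label{counter}\rm
On $X=\PP^2$ take a sheaf $\BB$ with $h^0(\BB)=h^1(\BB)=1$ and $H^2(\BB(-1))=0$, and a nonsplit extension
\[
0\to\BB\to\NN\to\OO_X\to0 .
\]
The map $H^0(\OO_X)\to H^1(\BB)$ is bijective, so $\NN$ is $1$-regular. A nonzero section of $\BB$ gives a product $\NN\otimes\NN\to\OO_X\to\BB\subset\NN$. It is commutative and nonzero, and all triple products vanish. So $Y=\Spec(\OO_X\oplus\NN)$, embedded by the complete system $|\OO_Y(1)|$, has linear syzygies.

(a) Let $\BB=\OO_C$, with $C$ a smooth cubic; then $Y\subset\PP^8$. Let $\JJ\subset\NN$ be a nonzero $1$-regular ideal, and $\JJ'$ its image in $\OO_X$. We have $\JJ'\cdot\OO_C=\JJ\NN\subset\JJ\cap\OO_C$. If $\JJ\cap\OO_C=0$, then $0\ne\JJ'\subset\OO_X(-3)$, which is impossible because $\JJ'(1)$ is globally generated. So $\JJ\cap\OO_C$ is a nonzero subsheaf of $\OO_C$, and has $H^1\neq0$. As $H^1(\JJ)=0$, this forces $H^0(\JJ')\ne0$. Hence $\JJ'=\OO_X$ and $\JJ=\NN$. Since $\NN^2\ne0$, \emph{the non-reduced surface $Y$ is not a Ferrand extension of any smaller scheme}.

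(b) Let $\BB=\II_W(1)$, where $W$ consists of three collinear points. Then $Y$ is a triple plane without embedded components. The only nonzero ideal of square zero which defines a subscheme without embedded components is $\BB$, and it is not $1$-regular. So the answer is also negative within the class of schemes without embedded components.
\end{example}

For irreducible support we can say exactly which multiplicities occur.

\begin{corollary}\label{mult}
Let $Y\subset\PP^r$ be nondegenerate with linear syzygies. Suppose that $X$ is irreducible of degree $d$, and that $\deg Y=md$. Then
\[
r\ge md+n-1,
\]
with equality if and only if $Y$ is ACM. A variety $X$ of minimal degree carries an ACM structure of multiplicity $m$ with linear syzygies if and only if $m\equiv1\pmod\rho$, where
\begin{itemize}
\item $\rho=1$ for a linear space or a rational normal scroll, possibly singular;
\item $\rho=2$ for the Veronese surface and the cones over it;
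\item $\rho=2^{\lfloor(t-1)/2\rfloor}$ for a smooth quadric of dimension $t\ge1$ and the cones over it.
\end{itemize}
\end{corollary}
Proof. By Lemma \ref{nil} and \cite{EG}, $X$ has minimal degree. So it is ACM and spans a space of dimension $d+n-1$, and $r=d+n-1+h^0(\NN(1))$. The sheaf $\pi_*\NN(1)$ is globally generated of rank $(m-1)d$. It has at least $(m-1)d$ independent sections, with equality exactly when it is trivial. Now apply Lemma \ref{acm}.

By Theorem \ref{main}, an ACM structure of multiplicity $m$ exists if and only if $X$ has an Ulrich sheaf of rank $m-1$. A cone has Ulrich sheaves of the same ranks as its base, as one sees by extending scalars and by cutting with a general linear space. On a linear space $\OO$ is Ulrich. On a smooth scroll with ruling $F$, the line bundle $\OO(-F)(1)$ is Ulrich. On the Veronese surface $T_{\PP^2}$ is Ulrich, and any Ulrich sheaf $\UU$ has
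\[
\chi(\UU\otimes\OO_{\PP^2}(j))=\tfrac12\rk(\UU)\,(j+2)(j+4);
\]
taking $j=-3$ shows that the rank is even. On a smooth quadric of dimension $t$, the Ulrich sheaves are the direct sums of spinor bundles, which have rank $2^{\lfloor(t-1)/2\rfloor}$ (cf.\ \cite{BEH}). \qed

In spite of Example \ref{counter}, a part of Theorem \ref{main} survives with no hypothesis besides linear syzygies. It is an analogue of Engel's theorem. Note that for nondegenerate $Y$ the space $N_1$ consists of the linear forms vanishing on $X$.

\begin{theorem}\label{triang}
Let $Y$ have linear syzygies, and let $x_0,\ldots,x_n$ be any linear forms without common zeros on $Y$. There is a basis $y_1,\ldots,y_e$ of $N_1$ such that, on $Y$,
\[
y_iy_j=\sum_{l<\min(i,j)}\lambda_{ij}^l\,y_l ,
\]
where the $\lambda_{ij}^l$ are linear forms in $x_0,\ldots,x_n$.
\end{theorem}
Proof. The statement concerns only the $\OO_{\PP^n}$-algebra $\pi_*\NN$, which is $1$-regular by Lemma \ref{nil}. So we may replace $Y$ by $\Spec(\OO_{\PP^n}\oplus\pi_*\NN)$, and assume that $X=\PP^n$.

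It suffices to show that, for a subspace $V\subsetneq N_1$ with $N_1V\subset P_1V$, there is $y\in N_1\setminus V$ with $N_1y\subset P_1V$. Suppose there is none, and put $Q=N_2/P_1V$. Then multiplication gives an injection $N_1/V\to\Hom(N_1,Q)$; in particular $Q\ne0$. The map $x_a:N_1/V\to Q$ extends linearly to $\Hom(N_1,Q)$. Thus, for a basis $(z_\nu)$ of $N_1$, there are $\varphi_{a\nu}\in\End(Q)$ with
\begin{equation}
x_ay=\sum_\nu\varphi_{a\nu}(z_\nu y)\quad\hbox{in }Q,\qquad\hbox{for all }y\in N_1 . \tag{$\ast\ast$}\label{rel}
\end{equation}
Consider the map
\[
\alpha:(Q^*\otimes\OO_Y)^{n+1}\to Q^*\otimes\OO_Y(1)
\]
whose $a$-th component is $1\otimes x_a-\sum_\nu\varphi_{a\nu}^t\otimes z_\nu$. On $X$ it is a sum of copies of the Euler map. So $\alpha$ is onto, and its kernel $\KK$ is a vector bundle with $\KK|_X\cong Q^*\otimes\Omega^1_{\PP^n}(1)$. This restriction is $1$-regular, so $\KK(1)|_X$ is admissible by Lemma \ref{adm}. By Lemma \ref{key}(ii), $H^1(\KK(1)\otimes\NN)=0$. Hence $\alpha$ induces a surjection $(Q^*\otimes N_1)^{n+1}\to Q^*\otimes N_2$. By (\ref{rel}), its image is killed by the nonzero functional $Q^*\otimes N_2\to Q^*\otimes Q\to k$. This is a contradiction. \qed

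A \emph{retraction} is a $k$-morphism $Y\to X$ which is the identity on $X$. When there is always one, the schemes with linear syzygies on $X$ have a complete description, ACM or not.

\begin{theorem}\label{retr}
Let $X$ be reduced and connected, of positive dimension, with linear syzygies. The following are equivalent:

(a) every scheme $Y$ with linear syzygies and $Y_{red}=X$ has a retraction;

(b) $X$ is a linear space, a smooth quadric, the Veronese surface, or a scroll $S(a,\ldots,a)$ with $a\ge1$.

\noindent In these cases the nondegenerate $Y$ are exactly the schemes $\Spec(\OO_X\oplus\NN)$, embedded by all the sections of the pull-back of $\OO_X(1)$. Here $\NN$ is any $1$-regular sheaf on $X$ with a commutative, associative and nilpotent $\OO_X$-bilinear product.
\end{theorem}
Proof. {\em (a) implies (b).} Let $\MM$ be $1$-regular on $X$. Pulling back an extension of $\Omega_X$ by $\MM$ along $d:\OO_X\to\Omega_X$ gives a square-zero thickening $Y$ of $X$ by $\MM$. It has a retraction only if the extension splits, since a retraction gives a derivation lifting $d$ (cf.\ \cite{BE}). As $H^2(\MM)=H^1(\MM(1))=0$, the bundle $\OO_X(1)$ extends to $Y$ together with its sections, and $\OO_Y$ is $1$-regular. So $Y$ embeds with linear syzygies, and (a) gives $\Ext^1(\Omega_X,\MM)=0$.

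For a closed point $p$, both $k(p)$ and the ideal $\II_p\subset\OO_X$ are $1$-regular. Taking $\MM=k(p)$ shows that $\Omega_X$ is locally free. So $X$ is a smooth variety, of minimal degree. Taking $\MM=\II_p$ shows that $T_X$ is globally generated. This excludes the scrolls $S(a_1,\ldots,a_n)$ with unequal $a_i$, because the normal bundle of a section of least degree has a negative summand. By \cite{EH}, only the varieties in (b) remain.

\medskip
\noindent{\em (b) implies (a).} For a linear space, a linear projection is a retraction.

Let $X$ be a smooth quadric with equation $q$ and polar form $B$. Lift its coordinates to a vector $\xi$ of linear forms on $Y$. The forms $B(\xi,v)$, $v\in k^{n+2}$, are the derivatives of $q$, and they have no common zero on $X$. Choose $x_0,\ldots,x_n$ among them. Take $y_1,\ldots,y_e$ as in Theorem \ref{triang} and put $W_j=P_1\langle y_1,\ldots,y_j\rangle$. Then $N_1y_j\subset W_{j-1}$, and $q(\xi)\in N_2=W_e$. Suppose that $\xi'\equiv\xi$ modulo $N_1$ and $q(\xi')\in W_j$ with $j\ge1$. Write $q(\xi')\equiv B(\xi,v)y_j$ modulo $W_{j-1}$. Then
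\[
q(\xi'-vy_j)=q(\xi')-B(\xi',v)y_j+q(v)y_j^2\in W_{j-1}.
\]
After $e$ steps we have $q(\xi')=0$, and $\xi'$ defines a retraction.

In the remaining cases $X$ is ACM. By Lemma \ref{tilt}, a line bundle $\GG_0$ on $X$ extends to a line bundle $\GG$ on $Y$. If $\GG_0$ is admissible, then $H^1(\GG\otimes\NN)=0$ by Lemma \ref{key}(ii), so all its sections extend too. If it is also globally generated, the morphism defined by $\GG_0$ therefore extends to $Y$. So it suffices to check admissibility for $\OO_{\PP^2}(1)$ on the Veronese surface, and for $\OO(1,0)$ and $\OO(0,1)$ on $S(a,\ldots,a)=\PP^1\times\PP^{n-1}$, where $\OO_X(1)=\OO(a,1)$.

The bundles $\OO_{\PP^2}(1)$ and $\OO(1,0)$ are quotients of trivial bundles, with kernels $\Omega^1_{\PP^2}(1)$ and $\OO(-1,0)$. These kernels are $1$-regular with respect to $\OO_X(1)$, so Lemma \ref{adm} applies. The Koszul complex resolves $\OO(0,1)$, with $b$-th term a sum of copies of $\OO(0,-b)=\OO(1,0)^{\otimes ab}\otimes\OO_X(-b)$. So $\OO(0,1)$ is admissible by Lemma \ref{adm}(i).

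\medskip
Finally, a retraction gives $\OO_Y=\OO_X\oplus\NN$. Here $\NN$ is $1$-regular by Lemma \ref{nil}, and $\OO_Y(1)$ is the pull-back of $\OO_X(1)$ by Lemma \ref{tilt}. Conversely, every such algebra is $1$-regular, so it gives a scheme with linear syzygies. \qed

\section{Multiple Rational Normal Curves}
\label{sec:5}
We now specialize to the supports considered in \cite{M}.

\begin{theorem}\label{rnc}
Let $X\cong\PP^1$ be a rational normal curve of degree $d\ge1$, and let $m\ge2$. The nondegenerate curves $Y\subset\PP^r$ of multiplicity $m$ on $X$, without embedded points and with linear syzygies, are exactly the curves
\[
Y=\Spec\Big(\OO_{\PP^1}\oplus\bigoplus_{i=1}^{m-1}\OO_{\PP^1}(a_i)\Big),\qquad a_i\ge-1,
\]
embedded by all the sections of the pull-back of $\OO_{\PP^1}(d)$. Here $\bigoplus\OO_{\PP^1}(a_i)$ carries any commutative, associative and nilpotent product. Put $c=\sum(a_i+1)$.

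(i) We have $r=md+c$, so the possible values of $r$ are all the integers $r\ge md$. The minimal resolution is
\[
0\leftarrow\OO_Y\leftarrow\OO\leftarrow b_1\OO(-2)\leftarrow b_2\OO(-3)\leftarrow\cdots\leftarrow b_r\OO(-r-1)\leftarrow0,
\]
\[
b_i=i\binom{r}{i+1}+c\binom{r-1}{i-1}.
\]

(ii) $Y$ is ACM if and only if $c=0$. It is then the $d$-uple embedding of a multiple line in $\PP^m$, given in suitable coordinates $s,t,y_1,\ldots,y_{m-1}$ by
\[
y_iy_j=\sum_{l<\min(i,j)}\lambda_{ij}^l(s,t)\,y_l .
\]
The linear forms $\lambda_{ij}^l=\lambda_{ji}^l$ are restricted only by associativity.

(iii) For $m=2$ and each $r\ge2d$ there is exactly one such curve, up to projective equivalence.
\end{theorem}
Proof. Apply Theorem \ref{retr}. The absence of embedded points means that $\NN$ is locally free on $\PP^1$, and $1$-regularity means $H^1(\NN)=0$. For $j\ge1$ we have
\[
h^0(\OO_Y(j))=mdj+1+c .
\]
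So $r=md+c$, and the zero product realizes every $c\ge0$. The Hilbert series of $Y$ is that of a rational normal curve of degree $r$, minus $cz^2/(1-z)^2$. A linear resolution is determined by the Hilbert series, which gives the $b_i$.

In (ii), the first assertion follows from Corollary \ref{mult}. For the second, embed $Y$ by the pull-back of $\OO_{\PP^1}(1)$ and apply Theorem \ref{triang}. Conversely, associative equations of this shape define a nilpotent product on $\OO_{\PP^1}(-1)^{m-1}$. In (iii), a nilpotent product on a line bundle is zero, and $a_1=r-2d-1$. \qed

\begin{remark}\rm
The case $m=2$, $c=0$ is the curve of \cite[Theorem 1]{M}. The proof given there starts from the claim that a double structure with linear syzygies is ACM, and this fails for $c>0$. For $d=2$, $c=1$ we get the double conic in $\PP^5$ with ideal
\[
(xz-y^2,\ xv-yu,\ xw-yv,\ yv-zu,\ yw-zv)+(u,v,w)^2 .
\]
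Its resolution is linear, with Betti numbers $11,24,21,8,1$.
\end{remark}

\begin{remark}\rm
The ACM curves of Theorem \ref{rnc} have the Hilbert polynomial of a rational normal curve of degree $md$, but they need not be limits of such curves. Take $d=1$ and $m=7$, with equations in $\PP^7$
\[
u_iu_j=\lambda_{ij}v_1+\mu_{ij}v_2,\qquad u_iv_l=v_lv_{l'}=0\qquad(1\le i,j\le4,\ 1\le l,l'\le2),
\]
where $\lambda_{ij}=\lambda_{ji}$ and $\mu_{ij}=\mu_{ji}$ are linear in $s,t$. All triple products of nilpotent coordinates vanish, so associativity imposes nothing on the $40$ coefficients. The flag $\langle v\rangle\subset\langle u,v\rangle$ of spaces of linear forms depends on $8+12$ parameters. A general curve of this type determines the flag, as $\langle u,v\rangle=N_1$ and $\langle v\rangle$ is the annihilator of $N_1$ in $N_1$. Once coordinates adapted to the flag are fixed, it also determines the coefficients. So these non-reduced curves form an irreducible family of dimension $60$. The rational normal curves of degree $7$ form an irreducible open subset of the Hilbert scheme, also of dimension $60$. Hence a general curve of our family is not in their closure. In \cite{MP} it was expected that the ACM curves of degree $m$ and genus $0$ in $\PP^m$ form an irreducible family for all $m\le7$. This fails for $m=7$.
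\end{remark}

\end{document}
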